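\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed]{algorithm}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\umsc}{{\sc umsc}\xspace}
\newcommand{\ocg}{{\sc ocg}\xspace}
\newcommand{\opt}{{\text{\sc opt}}}
\newcommand{\pr}{{\mathbb{P}}}
\newcommand{\ex}{{\mathbb{E}}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bL}{{\bf L}}

\title{Online Scheduling with Startup Costs via a Single Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Azar, Cohen, and Panigrahi (2014) proved that $n$ jobs can be scheduled online
on $m$ unrelated machines with startup costs, with competitive ratio
$O(\log m\log(mn))$ in the cost and $O(p^2\log^{1/p}(mn))$ in the $\ell_p$ norm
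of the loads. We give a short, self-contained proof of this theorem, which also
improves the two ratios to $8(1+\ln m)(1+\ln n)$ and $8p$.

The main idea is to charge $p_{ij}y^{1/p}$, rather than $p_{ij}y$, for placing
a fraction $y$ of job $j$ on machine $i$. By Minkowski's inequality, this
charge controls the $p$th moment of the load however the rounding decisions are
correlated. One number per machine, updated once per job, pays for both this
charge and the startup cost. The rounding is a race of exponential clocks, with
no failure case and no concentration bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Scheduling on machines that must be paid for before use combines two classical
online problems. Choosing the machines is a form of set
cover~\cite{AAABN09}, and distributing the jobs is a form of load
balancing~\cite{AAGKKV95}. Each has a short analysis by itself. The analysis of
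their combination, due to Azar, Cohen, and Panigrahi~\cite{ACP14}, is much
longer. One reason is that the jobs on a randomly opened machine are correlated
through the decision to open it. We show that this correlation can be ignored
if the fractional algorithm measures load in the right way.

\medskip\noindent
\textbf{Unrelated Machine Scheduling with Startup Cost}~(\umsc):
There are $m$ machines, with startup costs $c_i\ge 0$. Jobs $j=1,\dots,n$
arrive one at a time. Job $j$ reveals its processing times
$p_{ij}\in[0,\infty]$ and must be placed irrevocably on one machine. The
\emph{load} $L_i$ is the total processing time placed on machine $i$, and the
\emph{cost} is the sum of $c_i$ over the machines that receive a job. We want
both the cost and the norm $(\sum_i L_i^p)^{1/p}$ to be small, for a given
$p\ge1$.

\medskip\noindent
{\bf Note:} As in~\cite{ACP14}, the algorithm is given numbers $\bC$ and $\bL$
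and is promised that some schedule, called $\opt$, has cost at most $\bC$ and
norm at most $\bL$. Its competitive ratio is $(\alpha,\beta)$ if, on every fixed
input, its expected cost is at most $\alpha\bC$ and its expected norm is at
most $\beta\bL$.

\subsection{Our Results}

The main result of Azar~{\em et al.}~\cite[Theorem~4]{ACP14} is a randomized
algorithm for \umsc with competitive ratio
$(O(\log m\log(mn)),\,O(p^2\log^{1/p}(mn)))$. We prove it in the following
stronger form.

\begin{theorem}
\label{thm:main}
For every real $p\ge1$, \umsc has a randomized online algorithm with
competitive ratio
\[
\bigl(\,8(1+\ln m)(1+\ln n),\ 8p\,\bigr).
\]
The algorithm does not need to know $n$.
\end{theorem}

\noindent
The case $p=1$ gives \cite[Theorem~6]{ACP14}, for which a separate rounding
algorithm was used. Taking $p=\max\{1,\ln m\}$ gives the ratio
$(O(\log m\log n),O(\log m))$ for the makespan. Up to constants, both ratios in
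Theorem~\ref{thm:main} meet the lower bounds recorded in
\cite[Observation~5]{ACP14}: $\Omega(p)$ for the norm when $p\le\log m$, and
$\Omega(\log m\log n)$ for the cost of efficient algorithms under complexity
assumptions.

The paper~\cite{ACP14} also has a logically independent theorem on fractional
covering with a convex objective (its Theorem~1). That statement is false
without a further hypothesis, which its proof uses implicitly. The appendix
gives a counterexample and a short proof under that hypothesis.

\subsection{Our Techniques}

Suppose that each job $j$ goes to machine $i$ with probability at most $y_{ij}$.
Whatever the joint distribution, Minkowski's inequality gives
$\ex[L_i^p]^{1/p}\le\sum_j p_{ij}y_{ij}^{1/p}$. We may therefore choose the
rounding with only the cost in mind, and exponential clocks open machine $i$
with probability at most $(1+\ln n)\max_j y_{ij}$. It remains to choose $y$
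online, with $\sum_i y_{ij}\ge1$, so that the two quantities
\begin{equation}
\label{eq:two}
c_i\max_j y_{ij}
\qquad\text{and}\qquad
\Bigl(\sum_j p_{ij}\,y_{ij}^{1/p}\Bigr)^p
\end{equation}
have small sums over $i$. The second is not convex in $y$. This does no harm,
because we only compare with an integral schedule, where it equals $L_i^p$.

Each machine keeps one number $\Phi_i$, which we think of as the money it has
been paid. An arriving job raises a price until the machines, between them, can
afford to accept all of it. It then pays each machine for its share. This keeps
$\Phi_i$ above both quantities in~\eqref{eq:two}. If the price exceeds the
marginal load cost on the machine that $\opt$ uses for the job, then the
balance of that machine grows multiplicatively. This bounds the total payment.

The only tools are the convexity of $s\mapsto s^p$, Minkowski's inequality, and
a union bound. On the fractional side, we avoid the two-regime potential
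of~\cite{ACP14} and the counting of its many small update steps. On the rounding
side, we avoid duplicate machines, the fallback algorithm, the Chernoff bound,
the conditioning and coupling argument, and the moment inequality
of~\cite{JSZ85}.

\subsection{Previous Work}

Khuller, Li, and Saha~\cite{KLS10} introduced the problem offline for the
makespan, and Azar, Bhaskar, Fleischer, and Panigrahi~\cite{ABFP13} studied that
case online. General $p$ was treated in~\cite{ACP14}, which was later merged with
two concurrent papers into~\cite{Azar16}. We know of no other proof of that
result. Kesselheim, Molinaro, Patton, and Singla~\cite{KMPS25} give integral
algorithms for much more general scheduling objectives. Their guarantees are
polylogarithmic for a single aggregate objective, and do not give a separate
$O(p)$ bound on the load.

Several of our ingredients are borrowed. From~\cite{ACP14} we keep the two
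phases, the idea of treating a partly bought machine as if it had load
$c_i^{1/p}$, the use of a shortest prefix in order of marginal cost, and the
classification of jobs by their machine in $\opt$. Multiplicative growth from a
$1/m$ fraction comes from online set cover~\cite{AAABN09}. The comparison of
marginal costs with $\opt$ is the usual one for $\ell_p$ load
balancing~\cite{AAGKKV95,Car08}. Rounding by exponential clocks is due to
Buchbinder, Naor, and Schwartz~\cite{BNS13}, and Lemma~\ref{lma:cost} is the
known analysis of this rounding for set cover; see also~\cite{ANS14} for
facility location. Huang, Patton, Yang, and Zhao~\cite{HPYZ26} recently used
negatively correlated clocks for squared loads without startup costs. Our
contribution is the load measure in~\eqref{eq:two} and the one-step update that
pays for both objectives from a single potential.

\medskip\noindent
{\bf Roadmap.} Section~\ref{sec:fractional} constructs $y$, and
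Section~\ref{sec:rounding} rounds it. Together they prove
Theorem~\ref{thm:main}. The appendix is not needed for that proof.

\section{Fractional Algorithm for \umsc}
\label{sec:fractional}

\noindent
{\bf Offline Pre-processing.}
We may assume $\bC,\bL>0$.\footnote{If $\bC=0$, keep only the machines of cost
zero. If $\bL=0$, replace all positive processing times by $\infty$. The
corresponding objective of our algorithm is then zero, and the bound can be
replaced by any positive number. Throughout, $\infty\cdot0=0$.}
Delete the machines with $c_i>\bC$, which $\opt$ does not use, and let $m$ count
the remaining ones. Multiply $\bC$ and all the $c_i$ by a common factor so that
\begin{equation}
\label{eq:scale}
(1+\ln m)\,\bC=(5p)^{p-1}\bL^p ,
\end{equation}
and call this common value $B$. Give each machine the initial potential
$\Phi_i=\bC/m$.

\medskip\noindent
{\bf Online Assignment.}
When job $j$ arrives, use the current potentials to define
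\[
h_i=\max\{c_i,\Phi_i\}^{1/p},\qquad
\psi_{ij}=(h_i+p_{ij})^p-h_i^p,\qquad
x_i(t)=\frac{\Phi_i}{\max\{\Phi_i,\;c_i-t\}}\quad(t\ge0).
\]
Here $\psi_{ij}$ is the marginal cost of the job on top of a load $h_i$. The
\emph{share} $x_i(t)$ is the largest fraction of its startup cost that machine
$i$ can afford when it is paid $t$ per unit share. In other words, it is the
largest $x\le1$ with
\begin{equation}
\label{eq:afford}
c_i\,x\le\Phi_i+t\,x .
\end{equation}
It is positive, continuous, and non-decreasing in $t$, and
$x_i(0)=\Phi_i/h_i^p$.

\begin{algorithm}[H]
\begin{enumerate}
\item Let the \emph{price} $t_j$ be the least $t\ge0$ such that
$\sum_{i:\,\psi_{ij}\le t}x_i(t)\ge1$.
\item List the machines by non-decreasing $\psi_{ij}$, and let $P(j)$ be the
shortest prefix whose shares $x_i(t_j)$ sum to at least $1$. Put
$y_{ij}=x_i(t_j)$ for $i\in P(j)$, and $y_{ij}=0$ otherwise.
\item Add $t_j\,y_{ij}$ to $\Phi_i$, for every $i$.
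\end{enumerate}
\caption{The fractional update for job $j$}
\label{alg:frac}
\end{algorithm}

\noindent
The price exists because the sum in step~1 is non-decreasing and
right-continuous in $t$, some $\psi_{ij}$ is finite, and $x_i(t)=1$ for
$t\ge c_i$.

\subsection{Analysis of the fractional algorithm}

We first record what the choice of price guarantees.

\begin{observation}
\label{obs:price}
For every job $j$, with $\Phi_i$ taken before the update:
\begin{enumerate}
\item[(a)] $1\le\sum_i y_{ij}\le2$;
\item[(b)] if $i\in P(j)$, then $\psi_{ij}\le t_j$;
\item[(c)] if $\psi_{ij}<t_j$, then $i\in P(j)$ and $\Phi_i+t_j\le c_i$.
\end{enumerate}
\end{observation}
\begin{proof}
Parts (a) and (b) hold because $P(j)$ is a shortest prefix and shares are at
most $1$. For (c), suppose that the prefix $S=\{i:\psi_{ij}<t_j\}$ is nonempty.
For $t$ just below $t_j$, minimality gives $\sum_{i\in S}x_i(t)<1$, and in
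particular $\Phi_i+t<c_i$ for all $i\in S$. Letting $t$ rise to $t_j$ gives
$\Phi_i+t_j\le c_i$ and $\sum_{i\in S}x_i(t_j)\le1$. Shares are positive, so no
proper prefix of $S$ reaches $1$. Hence $S\subseteq P(j)$.
\end{proof}

The next two lemmas use the fact that $(s+a)^p-s^p$ is non-decreasing in
$s\ge0$ for each $a\ge0$. The first shows that the potential pays for both
quantities in~\eqref{eq:two}.

\begin{lemma}
\label{lma:pays}
The final potential of each machine $i$ satisfies
\[
c_i\max_j y_{ij}\le\Phi_i
\qquad\text{and}\qquad
\sum_j p_{ij}\,y_{ij}^{1/p}\le\Phi_i^{1/p}.
\]
\end{lemma}
\begin{proof}
The first bound follows from~\eqref{eq:afford}, since potentials never
decrease. For the second, consider the arrival of a job with $y=y_{ij}>0$. From
$y\ge x_i(0)$ we get $\Phi_i^{1/p}\le y^{1/p}h_i$. Therefore, by
Observation~\ref{obs:price}(b),
\[
\bigl(\Phi_i^{1/p}+y^{1/p}p_{ij}\bigr)^p-\Phi_i
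\;\le\;\bigl(y^{1/p}h_i+y^{1/p}p_{ij}\bigr)^p-y\,h_i^p
\;=\;y\,\psi_{ij}\;\le\;y\,t_j .
\]
The right side is the increase in $\Phi_i$. So the update raises
$\Phi_i^{1/p}$ by at least $p_{ij}y^{1/p}$, and we sum over the jobs.
\end{proof}

\begin{lemma}
\label{lma:total}
The final total potential $\Phi=\sum_i\Phi_i$ is at most $8B$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:price}(a), $\Phi\le\bC+2\sum_j t_j$. Fix a machine $i$
used by $\opt$, and let $L_i^*$ be its load in $\opt$. We split the jobs that
$\opt$ places on $i$ into two categories.

\emph{Jobs with $t_j>\psi_{ij}$.} By Observation~\ref{obs:price}(c), such a job
has $y_{ij}=\Phi_i/(c_i-t_j)$. It therefore multiplies $\Phi_i$ by
\[
\frac{c_i}{c_i-t_j}\;\ge\;e^{t_j/c_i},
\]
and leaves it at the value $c_iy_{ij}\le\bC$. Since $\Phi_i$ starts at $\bC/m$
and never decreases, the prices of these jobs sum to at most $c_i\ln m$.

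\emph{Jobs with $t_j\le\psi_{ij}$.} Let $H_i=\max\{c_i,\Phi_i\}^{1/p}$, computed
with the final potential. Such a job has $t_j\le(H_i+p_{ij})^p-H_i^p$. The
function $a\mapsto(H_i+a)^p-H_i^p$ is convex and vanishes at $0$, so it is
superadditive. Thus these prices sum to at most $(H_i+L_i^*)^p-H_i^p$. With
$\lambda=1/(5p)$, convexity gives
\[
(H_i+L_i^*)^p\;\le\;(1-\lambda)^{1-p}H_i^p+\lambda^{1-p}(L_i^*)^p
\;\le\;\tfrac54H_i^p+(5p)^{p-1}(L_i^*)^p ,
\]
where we used $(1-\lambda)^{p-1}\ge(1-\lambda)^p\ge1-p\lambda=4/5$.

Now sum over the machines used by $\opt$, using $H_i^p\le c_i+\Phi_i$
and~\eqref{eq:scale}:
\[
\sum_j t_j\;\le\;\bC\ln m+\tfrac14(\bC+\Phi)+B .
\]
Substituting into $\Phi\le\bC+2\sum_jt_j$ and rearranging gives
$\Phi\le3\bC+4\bC\ln m+4B\le8B$.
\end{proof}

\section{Online Rounding for \umsc}
\label{sec:rounding}

The values $y_{ij}$ are determined by the input alone. The only randomness is
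one exponential variable per machine, which is reused for all jobs.

\begin{algorithm}[H]
At the start, draw independent exponential variables $\theta_1,\dots,\theta_m$
of mean $1$.\\[2pt]
Place job $j$ on the machine $i\in P(j)$ that minimizes $\theta_i/y_{ij}$,
opening it if necessary.
\caption{The integer algorithm}
\label{alg:int}
\end{algorithm}

\subsection{Analysis}

Let $Y_{ij}$ be the indicator that job $j$ is placed on machine $i$. The
variables $\theta_k/y_{kj}$, for $k\in P(j)$, are independent exponentials whose
rates $y_{kj}$ sum to at least $1$. Hence, for every $s\ge0$,
\begin{equation}
\label{eq:race}
\pr\bigl[\,Y_{ij}=1\text{ and }\theta_i>s\,y_{ij}\,\bigr]
\;=\;\int_s^\infty y_{ij}\,e^{-z\sum_k y_{kj}}\,dz\;\le\;y_{ij}\,e^{-s}.
\end{equation}
(For $i\notin P(j)$, all three expressions are zero.) Taking $s=0$ shows that
$\ex[Y_{ij}]\le y_{ij}$.

\begin{lemma}
\label{lma:cost}
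The expected cost is at most $(1+\ln n)\,\Phi$.
\end{lemma}
\begin{proof}
Let $\bar y_i=\max_j y_{ij}$. If machine $i$ is opened, then either
$\theta_i\le\bar y_i\ln n$, or some job $j$ has $Y_{ij}=1$ and
$\theta_i>y_{ij}\ln n$. The first event has probability at most
$\bar y_i\ln n$. By~\eqref{eq:race}, the second has probability at most
$\sum_j y_{ij}/n\le\bar y_i$. Multiply by $c_i$, apply Lemma~\ref{lma:pays},
and sum over $i$.
\end{proof}

\begin{lemma}
\label{lma:load}
The loads satisfy $\ex\bigl[\sum_i L_i^p\bigr]\le\Phi$.
\end{lemma}
\begin{proof}
We have $L_i=\sum_j p_{ij}Y_{ij}$ and $Y_{ij}^p=Y_{ij}$. By Minkowski's
inequality and Lemma~\ref{lma:pays},
\[
\ex[L_i^p]^{1/p}\;\le\;\sum_j p_{ij}\,\ex[Y_{ij}^p]^{1/p}
\;\le\;\sum_j p_{ij}\,y_{ij}^{1/p}\;\le\;\Phi_i^{1/p}.\qedhere
\]
\end{proof}

By Lemma~\ref{lma:total} and~\eqref{eq:scale}, the expected cost is at most
$8(1+\ln m)(1+\ln n)\bC$. By Jensen's inequality, the expected norm is at most
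$\Phi^{1/p}\le(8(5p)^{p-1})^{1/p}\bL\le8p\bL$. Theorem~\ref{thm:main} is proved.

\medskip\noindent
{\bf Running time.}
The price need not be found by solving an equation. Restrict step~1 to the
following $O(m)$ candidates: the finite $\psi_{ij}$, the positive numbers
$c_i-\Phi_i$, and the multiples of $\bC/m$ in $[0,\bC]$. Some candidate of the
form $\max\{\psi_{ij},c_i-\Phi_i\}$ passes the test. In step~2, require also that
the prefix contain $S=\{i:\psi_{ij}<t_j\}$.

If $S\ne\emptyset$, let $t'$ be the candidate preceding $t_j$. Then
$\sum_{i\in S}x_i(t')<1$. So each $i\in S$ has $c_i-\Phi_i>t'$, and hence
$c_i-\Phi_i\ge t_j$. This gives $t_j-t'\le\bC/m\le\Phi_i\le c_i-t_j$, so
$x_i(t_j)\le2x_i(t')$ and $\sum_{i\in S}x_i(t_j)<2$. Thus
Observation~\ref{obs:price} still holds, and it is all that the analysis uses
about the choice of $t_j$ and $P(j)$. With binary search, each job takes
$O(m\log m)$ arithmetic operations, counting powers and roots as one operation.

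\begin{thebibliography}{99}
\small

\bibitem{AAABN09}
N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor.
The online set cover problem.
{\em SIAM J. Comput.}, 39(2):361--370, 2009.

\bibitem{ANS14}
H.-C. An, A.~Norouzi-Fard, and O.~Svensson.
Dynamic facility location via exponential clocks.
arXiv:1411.4476, 2014.

\bibitem{AAGKKV95}
B.~Awerbuch, Y.~Azar, E.~F. Grove, M.-Y. Kao, P.~Krishnan, and J.~S. Vitter.
Load balancing in the $L_p$ norm.
In {\em FOCS}, 1995.

\bibitem{ABFP13}
Y.~Azar, U.~Bhaskar, L.~Fleischer, and D.~Panigrahi.
Online mixed packing and covering.
In {\em SODA}, 2013.

\bibitem{Azar16}
Y.~Azar, N.~Buchbinder, T.-H.~H. Chan, S.~Chen, I.~R. Cohen, A.~Gupta,
Z.~Huang, N.~Kang, V.~Nagarajan, J.~Naor, and D.~Panigrahi.
Online algorithms for covering and packing problems with convex objectives.
In {\em FOCS}, 2016.

\bibitem{ACP14}
Y.~Azar, I.~R. Cohen, and D.~Panigrahi.
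Online covering with convex objectives and applications.
arXiv:1412.3507, 2014.

\bibitem{BCGNN14}
N.~Buchbinder, S.~Chen, A.~Gupta, V.~Nagarajan, and J.~Naor.
Online packing and covering framework with convex objectives.
arXiv:1412.8347, 2014.

\bibitem{BNS13}
N.~Buchbinder, J.~Naor, and R.~Schwartz.
Simplex partitioning via exponential clocks and the multiway cut problem.
In {\em STOC}, 2013.

\bibitem{Car08}
I.~Caragiannis.
Better bounds for online load balancing on unrelated machines.
In {\em SODA}, 2008.

\bibitem{HPYZ26}
Z.~Huang, K.~Patton, P.~Yang, and J.~Zhao.
Online correlated exponential clocks.
arXiv:2611.11133, 2026.

\bibitem{JSZ85}
W.~B. Johnson, G.~Schechtman, and J.~Zinn.
Best constants in moment inequalities for linear combinations of independent and
exchangeable random variables.
{\em Ann. Probab.}, 13(1):234--253, 1985.

\bibitem{KMPS25}
T.~Kesselheim, M.~Molinaro, K.~Patton, and S.~Singla.
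Integral online algorithms for set cover and load balancing with convex
objectives.
In {\em FOCS}, 2025. arXiv:2508.18383.

\bibitem{KLS10}
S.~Khuller, J.~Li, and B.~Saha.
Energy efficient scheduling via partial shutdown.
In {\em SODA}, 2010.

\bibitem{KKM29}
B.~Knaster, C.~Kuratowski, and S.~Mazurkiewicz.
Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe.
{\em Fund. Math.}, 14:132--137, 1929.

\end{thebibliography}

\appendix
\section*{Appendix}

\section{The covering theorem for \ocg}

In online covering with general objectives (\ocg), we minimize a non-negative,
convex, non-decreasing, differentiable function $f$ over $x\ge0$. Constraints
$a\cdot x\ge1$ with $a\ge0$ arrive online, and $x$ may only increase. Let $x^*$
be optimal, and let $c_{\min}$ be the least positive coefficient. Let $\beta$
satisfy $x\cdot\nabla f(x)\le\beta f(x)$ for all $x$, and let $\gamma$ be a given
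number with $f({\bf 1}/\gamma)\le f(x^*)$. We assume $\gamma\ge c_{\min}$, since
otherwise ${\bf 1}/\gamma$ is already optimal. Theorem~1 of~\cite{ACP14} asserts
that a deterministic algorithm achieves the value
\begin{equation}
\label{eq:ocg}
f(\alpha\beta x^*)+\beta f(x^*),\qquad\text{where }\alpha=\ln(\gamma/c_{\min}).
\end{equation}
Its proof (Lemma~8 there) uses that $\nabla f$ is coordinatewise non-decreasing.
This does not follow from convexity, and it is an explicit assumption
in~\cite{BCGNN14}.

\begin{observation}
For general convex $f$, no deterministic algorithm achieves~\eqref{eq:ocg}.
\end{observation}
\begin{proof}
We use the tree construction of~\cite{ABFP13,ACP14}. Put a variable on each
non-root node of a complete binary tree of depth $k\ge2$. Let $\Lambda(x)$ list
the $2^k$ sums along root-to-leaf paths, and let $f(x)=\|\Lambda(x)\|_k^2$. This
function meets the assumptions above, and it is homogeneous of degree $2$, so
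we may take $\beta=2$.

Starting at the root, the adversary requests $x_u+x_v\ge1$ for the two children
$u,v$ of the current node, and then moves to a child of value at least $1/2$.
After $k$ rounds, the algorithm has $f(x)\ge k^2/4$. Setting the $k$ rejected
children to $1$ is feasible, and each path contains at most one of them. So
$1/4\le f(x^*)\le4$, and by symmetry $f(x^*)$ does not depend on the path taken.
Since $f({\bf 1}/\gamma)=(2k/\gamma)^2$, the least admissible $\gamma$ is
$\Theta(k)$. As $c_{\min}=1$, the value~\eqref{eq:ocg} is $O(\log^2k)$, which is
below $k^2/4$ for large $k$.
\end{proof}

The proof below is the argument of~\cite{ACP14}, with one implicit step in place
of the differential equation and with the dual variables removed.

\begin{theorem}
If $\nabla f$ is coordinatewise non-decreasing, then a deterministic algorithm
achieves~\eqref{eq:ocg}.
\end{theorem}
\begin{proof}
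Start at $x^0={\bf 1}/\gamma$. When a violated constraint $a\cdot x\ge1$ arrives,
consider the simplex of points $z\ge x$ with $a\cdot z=1$ that differ from $x$
only where $a_i>0$. Move to a point of this simplex at which the numbers
\[
r_i(z)=\frac{\partial_if(z)\,(z_i-x_i)}{a_iz_i}\qquad(a_i>0)
\]
have a common value $t$. Such a point exists by the KKM lemma~\cite{KKM29}:
closed sets indexed by the vertices of a simplex have a common point if every
face is covered by the sets of its own vertices. The sets
$\{z:r_i(z)=\max_kr_k(z)\}$ qualify, because each $r_i$ is continuous,
non-negative, and zero where $z_i=x_i$.

Let $\bar x$ be the final point, and let $g=\nabla f(\bar x)$. By convexity, the
feasibility of $x^*$, and $\nabla f(z)\le g$, each step satisfies
\[
f(z)-f(x)\le\nabla f(z)\cdot(z-x)=t\le t\,a\cdot x^*
=\sum_i x_i^*\,\partial_if(z)\Bigl(1-\frac{x_i}{z_i}\Bigr)
\le\sum_i x_i^*g_i\ln\frac{z_i}{x_i}.
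\]
Every coordinate stays in $[1/\gamma,1/c_{\min}]$, so summing over the steps
gives $f(\bar x)-f(x^0)\le\alpha\,g\cdot x^*$. Using convexity once more,
\[
\beta f(\bar x)-\beta f(x^0)\le g\cdot(\alpha\beta x^*)
\le f(\alpha\beta x^*)-f(\bar x)+g\cdot\bar x
\le f(\alpha\beta x^*)+(\beta-1)f(\bar x).
\]
Rearranging and using $f(x^0)\le f(x^*)$ gives~\eqref{eq:ocg}.
\end{proof}

\end{document}
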